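\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{{\bf D}}
\newcommand{\I}{{\bf I}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\begin{center}
{\Large \bf Analytic Dynamical Systems\\[2mm] as Fractional Gradient Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that, for every non-integer order, each real-analytic dynamical
system is locally a fractional gradient system with a smooth potential.
No closedness condition is needed. All polynomial systems have this
property near the cube $[a,b]^n$, $n\ge 2$, if and only if $b<2a$.
Smooth systems require exactly one additional dimension.
On a neighbourhood of its attractor, the Lorenz system is a fractional
gradient system of every positive order other than $1$.
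\end{abstract}

\section{Introduction}

A derivative of non-integer order \cite{SKM,Podlubny} depends on the values
of a function on the whole segment between the initial point and the point
of observation. This non-locality makes such derivatives useful in models
with memory and long-range interaction \cite{TarBook}. It also changes
the meaning of integrability conditions.

Tarasov \cite{Tar1,Tar2} introduced the fractional gradient systems
$dx_i/dt=-\D^{\alpha}_iV$, using the fractional forms of Cottrill-Shepherd
and Naber \cite{FDF,FDF2}. His criterion for a vector field $F$ to have
a potential $V$ is the closedness condition
\be \label{closed} \D^{\alpha}_jF_i-\D^{\alpha}_iF_j=0 . \ee
He showed that the Lorenz and R\"ossler systems have potentials for
$\alpha=2$, an order at which the derivative is local. The same order was
later used for mechanical systems \cite{Mei}. The underlying calculus
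was developed further in \cite{Tar3}. Recently Fritz \cite{Fritz}
proved a fractional Poincar\'e lemma for forms whose coefficients are
polynomials in the variables $x_i^{\alpha}$. These results produce
potentials for closed forms.

A different line of work begins with the theorem of Dipierro, Savin and
Valdinoci \cite{DSV} that $s$-harmonic functions are locally dense among
smooth functions; see also \cite{Krylov}. Analogues for Caputo derivatives
are due to Bucur \cite{Bucur} and to Carbotti, Dipierro and Valdinoci
\cite{CDV}. We owe to these papers the idea of treating the values of a
function outside the region of interest as free data. They give
approximation theorems for a single equation, whereas a potential must
satisfy $n$ equations exactly.

We show here that this overdetermined problem is solvable for every
non-integer $\alpha>0$. Let the initial points of the derivatives be zero.
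Then every real-analytic field is exactly a fractional gradient near each
point of the open positive orthant. Moreover, all polynomial fields are
fractional gradients near the box $\prod_i[a_i,b_i]$, $0<a_i<b_i$,
if and only if
\be \label{box}
\frac{a_i}{b_i}+\frac{a_j}{b_j}>1 \quad \mbox{for all } i\ne j .
\ee
This condition does not depend on $\alpha$, and it is the same for the
Riemann-Liouville and Caputo derivatives. Any bounded set can be translated
into such a box. Hence every polynomial system is a fractional gradient
system on any bounded region, once the initial points are placed far enough
away. To our knowledge these results are new.

Section 2 fixes the definitions and recalls two theorems of complex analysis.
The potentials are constructed in Section 3.
Section 4 shows that (\ref{box}) is sharp.
Section 5 treats smooth systems, and Section 6 the Lorenz system.
Some open questions are listed in Section 7.

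\section{Fractional Gradient Systems}

Let $\Pi=(0,\infty)^n$ with $n\ge2$. Unless stated otherwise,
$m-1<\alpha<m$ for a positive integer $m$. When an index $i$ is fixed,
we write $x=(x_i,x')$. The fractional integral and the Riemann-Liouville
derivative are
\[ \I^{\alpha}_iV(x)=\frac{1}{\Gamma(\alpha)}\int_0^{x_i}
V(t,x')(x_i-t)^{\alpha-1}dt , \qquad
\D^{\alpha}_i=\partial_i^m\,\I^{m-\alpha}_i . \]
The Caputo derivative is $\D^{\alpha}_i(V-T_i)$, where $T_i$ is the Taylor
polynomial of $V$ of degree $m-1$ in the variable $x_i$ at $x_i=0$.
To treat both derivatives together, we put $T_i=0$ in the Riemann-Liouville case.

By a potential we mean a continuous real function on $\Pi$ that is
integrable over bounded subsets of $\Pi$ and over bounded segments parallel
to the axes. In the Caputo case the $T_i$ must exist and be integrable over
bounded subsets. The operator $\partial_i^m$ may be understood in the sense
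of distributions on each line. \\

{\bf Definition 1.}
{\it The dynamical system
\be \label{sys} \frac{dx_i}{dt}=F_i(x) \quad (i=1,\dots,n) \ee
is a fractional gradient system of order $\alpha$ on an open set
$U\subset\Pi$ if there is a potential $V$ such that
$F_i=-\D^{\alpha}_i(V-T_i)$ on $U$ for all $i$.
It is a fractional gradient system near $Q$ if this holds
on a neighbourhood of $Q$.} \\

This is the definition of \cite{Tar1} with the domain made explicit.
Our negative results hold for all potentials. The potentials that we
construct in Propositions 1 and 4 belong to $C_c^{\infty}(\Pi)$,
where the two derivatives coincide.
We call $F$ entire if it extends holomorphically to $\C^n$.

We use two classical theorems.

{\it Cousin problem} \cite[Theorems 4.2.8 and 5.5.1]{HorSCV}.
Let $\{U_i\}$ be an open cover of a pseudoconvex open set in $\C^n$.
Let $g_{ij}$ be holomorphic on $U_i\cap U_j$, with $g_{ij}=-g_{ji}$ and
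$g_{ij}+g_{jk}+g_{ki}=0$ on $U_i\cap U_j\cap U_k$. Then $g_{ij}=R_i-R_j$
for some $R_i$ holomorphic on $U_i$.

{\it Cross theorem} \cite{Siciak,AZ,JP}.
For $i=1,2$, let $\Omega_i\subset\C$ be a domain and $J_i\subset\Omega_i$
a nondegenerate real interval. Let $h_i^*$ be the upper regularization of the
supremum of all subharmonic functions that are $\le1$ on $\Omega_i$ and
$\le0$ on $J_i$. Then every separately holomorphic function on
$(\Omega_1\times J_2)\cup(J_1\times\Omega_2)$ extends holomorphically to
$\{(x,y)\in\Omega_1\times\Omega_2: h_1^*(x)+h_2^*(y)<1\}$.

We also need an explicit harmonic measure. Let $\hat\C$ be the Riemann
sphere. For $c<d<b$, let $h(x)=h(x;c,d,b)$ be the bounded harmonic function
on $\hat\C\setminus[c,b]$ with boundary values $1$ on $(c,d)$ and $0$ on $(d,b]$.
The map $v=\sqrt{(x-c)/(x-b)}$ takes this domain onto the right half-plane.
It takes the two sides of $[c,d]$ onto $[-\ii v_0,\ii v_0]$, where
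$v_0=\sqrt{(d-c)/(b-d)}$. Thus $h=(2/\pi)\arctan(v_0/v)$ for real
$x\notin[c,b]$. It follows that
\be \label{hinf}
h(\infty)=\Theta\Bigl(\frac{d-c}{b-c}\Bigr), \qquad
\Theta(t)=\frac{2}{\pi}\arcsin\sqrt t ,
\ee
\be \label{hreal}
h\ge h(\infty) \ \mbox{ on } (-\infty,c), \qquad
h\le h(\infty) \ \mbox{ on } (d,\infty) .
\ee
The function $\Theta$ increases, and $\Theta(t)+\Theta(1-t)=1$. Therefore
$\Theta(t_1)+\Theta(t_2)-1$ has the sign of $t_1+t_2-1$.
This is the origin of condition (\ref{box}).

\section{Existence of Fractional Potentials}

{\bf Proposition 1.}
{\it Let $\alpha>0$ be non-integer. Suppose that one of the following holds.

(a) $Q=\{p\}$ with $p\in\Pi$, and $F$ is real-analytic near $p$.

(b) $Q=\prod_i[a_i,b_i]$, where $0<a_i<b_i$ satisfy (\ref{box}),
and $F$ is entire.

\noindent
Then there is $V\in C_c^{\infty}(\Pi)$ such that $F_i=-\D^{\alpha}_iV$
near $Q$ for all $i$.} \\

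The $i$-th equation alone is solved by a fractional integral of $-F_i$.
We shall correct these $n$ solutions, each by a solution of its own
homogeneous equation, so that they coincide near $Q$.
The first lemma supplies the corrections.

Write $\Delta_{\rho}=\{z\in\C:|z|<\rho\}$, and let $0<c<d$. The formula
\[ x=\frac{c+d}{2}+\frac{d-c}{4}\Bigl(z+\frac1z\Bigr) \]
defines a conformal map $z(x)$ of $\hat\C\setminus[c,d]$ onto $\Delta_1$.
It takes $\C\setminus(-\infty,d]$ onto $\Delta_1\setminus(-1,0]$.
With principal branches, put
\[ \zeta=\frac{x-d}{x-c}, \qquad
w(x)=\exp(-\zeta^{1/4}-\zeta^{-1/4}), \qquad
\mu(x)=(x-c)^{\alpha-1}w(x) . \]
The function $w$ is holomorphic on $\hat\C\setminus[c,d]$, and $\mu$ is
holomorphic without zeros on $\C\setminus(-\infty,d]$. \\

{\bf Lemma 1.}
{\it Let $R$ be holomorphic near $\overline{\Delta}_1$, and let
$H(x)=\mu(x)R(z(x))$. There is $u\in C^{\infty}(\R)$ such that $u=0$ for
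$x\le c$, and $u=H$, $\D^{\alpha}u=0$ for $x>d$.
If $R$ depends smoothly on parameters, then $u$ is jointly smooth.} \\

{\bf Proof.}
Put $u(c)=u(d)=0$, and for other real $x$ put
\be \label{u}
u(x)=\frac{e^{\ii\pi\alpha}H(x-\ii0)-e^{-\ii\pi\alpha}H(x+\ii0)}
{2\ii\sin\pi\alpha} .
\ee
For $x>d$ this equals $H(x)$. For $x<c$ we have
$H(x\pm\ii0)=-e^{\pm\ii\pi\alpha}|x-c|^{\alpha-1}wR$, so $u=0$.
Both boundary values are smooth on $(c,d)$. Near $c$ and $d$, each
derivative of $H$ is bounded by a constant times $|w|$ times a negative
power of $|x-c||x-d|$. Since
$|w|\le\exp(-(|\zeta|^{1/4}+|\zeta|^{-1/4})/\sqrt2)$, all derivatives of
$u$ tend to zero at these points. Hence $u$ is smooth.
The same bounds apply to derivatives with respect to parameters.

Fix $x>d$ and consider $M(t)=H(t)(t-x)^{m-\alpha-1}$. The exponents
$\alpha-1$ and $m-\alpha-1$ have an integer sum. So $M$ has no jump across
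$(-\infty,c)$ and is holomorphic on $\C\setminus[c,x]$. On the cut,
\[ M(t-\ii0)-M(t+\ii0)=(-1)^{m-1}\,2\ii\sin(\pi\alpha)\,
u(t)(x-t)^{m-\alpha-1} . \]
The singularity at $t=x$ is integrable. Contracting a large circle onto
the cut, we see that $\I^{m-\alpha}u(x)$ is a constant multiple of the
coefficient of $t^{-1}$ in the expansion of $M$ at infinity. There
\[ M(t)=t^{m-2}(1-x/t)^{m-\alpha-1}S(1/t), \]
where $S$ is holomorphic near zero and does not depend on $x$.
The coefficient is thus a polynomial in $x$ of degree at most $m-1$,
and its $m$-th derivative vanishes. $\Box$ \\

Now let $Q=\prod_j[a_j,b_j]$ and $0<c_j<d_j<a_j\le b_j$. Define $z_j$ and
$\mu_j$ from $c_j,d_j$ as above, and put $E_j=z_j([a_j,b_j])\subset(0,1)$.
Let $G$ be a smooth real field with compact support in
$\prod_j(c_j,\infty)$, and put $f_i=-\I^{\alpha}_iG_i$. \\

{\bf Lemma 2.}
{\it Suppose that there are numbers $\rho>1$ and $\theta_j$, open sets
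$N_j$ with $E_j\subset N_j\subset\Delta_1\setminus(-1,0]$, and continuous
subharmonic functions $\omega_j:\Delta_{\rho}\to[0,1)$ such that

(i) $\omega_j=0$ on $E_j$, and $\omega_j\ge\theta_j$ on
$\Delta_{\rho}\setminus N_j$;

(ii) $\theta_i+\theta_j\ge1$ for $i\ne j$;

(iii) near $Q$, each $f_i$ coincides with a function of $(z_1,\dots,z_n)$
that is holomorphic on $N=\prod_jN_j$.

\noindent
Then there is $V\in C_c^{\infty}(\Pi)$ with $G_i=-\D^{\alpha}_iV$ near $Q$
for all $i$.} \\

{\bf Proof.}
The set
\[ X=\Bigl\{z\in\Delta_{\rho}^n:\ \sum_j\omega_j(z_j)<1\Bigr\} \]
is a sublevel set of a plurisubharmonic function in a polydisc, so it is
pseudoconvex. By (i) and (ii), a point of $X$ has $z_j\notin N_j$ for at
most one $j$. Hence the open sets
\[ U_i=\{z\in X:\ z_j\in N_j \mbox{ for all } j\ne i\} \]
cover $X$, and $U_i\cap U_j=X\cap N$ for $i\ne j$. On this intersection put
$g_{ij}=(f_j-f_i)/(\mu_1\cdots\mu_n)$, using the extensions in (iii), and put
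$g_{ii}=0$. Solving the Cousin problem gives functions $R_i$, holomorphic
on $U_i$, such that
\be \label{same}
f_i+\mu_1\cdots\mu_nR_i \quad \mbox{does not depend on $i$ on } X\cap N .
\ee

Since $\omega_i<1$, the set $U_i$ contains the compact set
$\{|z_i|\le1,\ z_j\in E_j \mbox{ for } j\ne i\}$.
We can therefore apply Lemma 1 in the variable $x_i$ to
$R_i\prod_{j\ne i}\mu_j$, with $x'$ as a parameter. For small
$\varepsilon>0$ we get a smooth function $u_i$ on
\[ Y_i=\{x:\ 0<x_i<b_i+\varepsilon,\ \
a_j-\varepsilon<x_j<b_j+\varepsilon \mbox{ for } j\ne i\} . \]
The function $V_i=f_i+{\rm Re}\,u_i$ on $Y_i$ vanishes for $x_i\le c_i$,
and $\D^{\alpha}_iV_i=-G_i$ for $x_i>d_i$.

For $i\ne j$, the set $Y_i\cap Y_j$ is the box
$\prod_k(a_k-\varepsilon,b_k+\varepsilon)$. If $\varepsilon$ is small,
then $V_i=V_j$ there by (\ref{same}). So the $V_i$ define one smooth
function on $\bigcup_iY_i$. Multiply it by a cutoff function that has compact
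support in this union and equals $1$ on each set
\[ \{c_i\le x_i\le b_i+\varepsilon/2,\ \
a_j-\varepsilon/2\le x_j\le b_j+\varepsilon/2 \mbox{ for } j\ne i\} . \]
The product $V$ equals $V_i$ on the segments that enter
$\D^{\alpha}_iV(x)$ for $x$ near $Q$. $\Box$ \\

{\bf Proof of Proposition 1.}
In case (a) put $a_j=b_j=p_j$. For given $c_j,d_j$, take
$G=F\prod_j\chi_j(x_j)$, where $\chi_j\in C_c^{\infty}(c_j,\infty)$ equals
$1$ near $[d_j,b_j]$ and vanishes slightly to the right of $b_j$.
Near $Q$ we have $G=F$ and
\begin{align}
-\Gamma(\alpha)f_i(x)={}&\int_{c_i}^{d_i}\chi_i(t)F_i(t,x')(x_i-t)^{\alpha-1}dt
\nonumber \\
&+(x_i-d_i)^{\alpha}\int_0^1F_i(d_i+s(x_i-d_i),x')(1-s)^{\alpha-1}ds .
\label{fi}
\end{align}
It remains to check the hypotheses of Lemma 2.

(a) The field $F$ is holomorphic in a polydisc with centre $p$. Choose
$c_j,d_j$ and the support of $\chi_j$ inside the $j$-th disc. By (\ref{fi}),
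condition (iii) holds if $N_j$ is a small disc about $z_j(p_j)$.
Take $\rho=2$, $\theta_j=1/2$ and
\[ \omega_j(z)=\max\Bigl\{0,\ 1+\eta\log\frac{|z-z_j(p_j)|}{3}\Bigr\} . \]
Then (ii) holds, and (i) holds for small $\eta>0$.

(b) By (\ref{box}), we can take $c_j$ close to $0$ and $d_j$ close to $a_j$
so that the numbers $t_j=(d_j-c_j)/(b_j-c_j)$ satisfy $t_i+t_j>1$ for
$i\ne j$. The right side of (\ref{fi}) is holomorphic on
$\prod_j(\C\setminus(-\infty,d_j])$. So (iii) holds with
$N_j=\Delta_1\setminus(-1,0]$.

For $\rho>1$, let $\omega_j$ be continuous on $\overline{\Delta}_{\rho}$,
harmonic on $\Delta_{\rho}\setminus E_j$, equal to $0$ on the segment $E_j$
and equal to $1$ on $|z|=\rho$. In $\Delta_{\rho}$ it is subharmonic and
takes values in $[0,1)$. Let $r_j=\max E_j<1$. The maximum principle in the
annulus $r_j<|z|<\rho$ gives
\[ \omega_j(z)\ge\lambda_j:=\frac{\log(1/r_j)}{\log(\rho/r_j)}
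\qquad (1\le|z|<\rho) . \]
As a function of $x$, $\omega_j$ is nonnegative and harmonic on
$\hat\C\setminus[c_j,b_j]$, and its boundary values on $[c_j,d_j]$ are at
least $\lambda_j$. Hence $\omega_j\ge\lambda_jh(\,\cdot\,;c_j,d_j,b_j)$.
By (\ref{hinf}) and (\ref{hreal}), $\omega_j\ge\lambda_j\Theta(t_j)$ for
$z\in(-1,0]$. Thus (i) holds with $\theta_j=\lambda_j\Theta(t_j)$.
Finally, $\Theta(t_i)+\Theta(t_j)>1$ and $\lambda_j\to1$ as $\rho\to1$.
So (ii) holds for $\rho$ close to $1$. $\Box$ \\

There is no conflict with (\ref{closed}). That condition involves the
values of the field between $Q$ and the coordinate hyperplanes.
The field $(-\D^{\alpha}_iV)$ satisfies (\ref{closed}) on all of $\Pi$,
and so Proposition 1 provides a closed extension of $F$ from a
neighbourhood of $Q$. For integer $\alpha$, the denominator in (\ref{u})
vanishes, and (\ref{closed}) is a local obstruction.

\section{Sharpness of the Condition on the Box}

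When (\ref{box}) fails, almost no entire field has a potential. \\

{\bf Proposition 2.}
{\it Let $F$ be entire, and let (\ref{sys}) be a fractional gradient system
of non-integer order $\alpha$ near $Q=\prod_i[a_i,b_i]$, $0<a_i<b_i$.
Suppose that $a_1/b_1+a_2/b_2\le1$. Then $F_1=F_2=0$ in the
Riemann-Liouville case, and $\partial_2^mF_1=\partial_1^mF_2=0$
in the Caputo case.} \\

{\bf Proof.}
After a slight enlargement of $Q$ we have $a_1/b_1+a_2/b_2<1$.
Fix $x_j\in[a_j,b_j]$ for $j\ge3$. Write $(x,y)$ for $(x_1,x_2)$, and expand
$F_1=\sum_{k\ge0}F_{1k}(y)x^k$.

For $y\in[a_2,b_2]$, consider $v=V-T_1+\I^{\alpha}_1F_1$ as a function of
$x$, extended by zero to $x<0$. On a neighbourhood of $(-\infty,b_1]$, the
distribution $g=\D^{\alpha}v$ is supported in $[0,a_1]$. On distributions
supported in $[0,\infty)$, the operators $\D^{\alpha}$ and $\I^{\alpha}$
are mutually inverse convolutions with kernels supported in $[0,\infty)$.
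Hence
\[ v(x)=\frac{x^{\alpha-1}}{\Gamma(\alpha)}
\bigl\langle g(t),(1-t/x)^{\alpha-1}\bigr\rangle \qquad (a_1<x\le b_1) . \]
For these $x$ we obtain
\be \label{rep}
V=T_1+x^{\alpha}\Bigl(R(x,y)-\sum_{k\ge0}
\frac{k!}{\Gamma(k+1+\alpha)}F_{1k}(y)x^k\Bigr),
\ee
where $R(\cdot,y)$ is holomorphic on $\hat\C\setminus[0,a_1]$ and
vanishes at infinity. A similar formula holds with the variables interchanged.

We next remove $T_1$ and $T_2$. Choose $q<1$ so close to $1$ that
$d_i=a_iq^{-m}$ satisfy $d_1/b_1+d_2/b_2<1$. Let $(Pf)(x)=f(qx)$.
Put $A=\prod_{l=0}^{m-1}(P-q^l)$ in the Caputo case, and let $A$ be the
identity in the Riemann-Liouville case. For real $\gamma$, the operator $A$
multiplies $x^{\gamma}$ by a constant. This constant vanishes only in the
Caputo case, and then exactly for $\gamma=0,\dots,m-1$.

Let $J_i=(d_i,b_i]$ and $\Omega_i=\C\setminus[0,d_i]$, and define
\[ W(x,y)=(xy)^{-\alpha}A_xA_yV(x,y) \quad \mbox{on } J_1\times J_2 . \]
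By (\ref{rep}) and its counterpart, $W$ extends to a separately holomorphic
function on $(\Omega_1\times J_2)\cup(J_1\times\Omega_2)$. For $y\in J_2$
and $k\ge0$, the coefficient of $x^k$ in its Laurent expansion at
$x=\infty$ is
\be \label{coef}
W_k(y)=\gamma_k\,y^{-\alpha}(AF_{1k})(y), \qquad \gamma_k\ne0 .
\ee

Let $h_i=h(\,\cdot\,;0,d_i,b_i)$, with the value $0$ on $J_i$.
The maximum principle gives $h_i^*\le h_i$. By the cross theorem, $W$ is
holomorphic on $\{h_1(x)+h_2(y)<1\}$. By (\ref{hinf}), there is $\eta>0$
with $h_1(\infty)+h_2(\infty)+2\eta<1$. So, for large $r$, the function $W$
is holomorphic on $\{|x|>r\}\times Y$, where
\[ Y=\{y\in\Omega_2:\ h_2(y)<h_2(\infty)+\eta\} . \]
Its Laurent coefficients $W_k$ are therefore holomorphic on $Y$.

The set $Y$ contains a punctured neighbourhood of infinity, and by
(\ref{hreal}) it contains the ray $(d_2,\infty)$. Continue (\ref{coef})
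along this ray and then once around a large circle. The function $W_k$ and
the entire function $AF_{1k}$ return to their values, while $y^{-\alpha}$
acquires the factor $e^{-2\pi\ii\alpha}\ne1$. Thus $AF_{1k}=0$ for all $k$.
In the Riemann-Liouville case this means $F_{1k}=0$. In the Caputo case it
means that $F_{1k}$ is a polynomial of degree less than $m$. The fixed
coordinates were arbitrary in their intervals, so the assertion about $F_1$
follows by analyticity. The same argument applies to $F_2$. $\Box$ \\

Propositions 1 and 2 prove the criterion (\ref{box}).
For cubes they give a complete classification. \\

{\bf Corollary.}
{\it Let $\alpha>0$ be non-integer, and let $0<a<b$.
If $b<2a$, every entire field is a fractional gradient near $[a,b]^n$.
If $b\ge2a$, an entire field is a fractional gradient near $[a,b]^n$ if and
only if $F=0$ (Riemann-Liouville case), or $\partial_j^mF_i=0$ for all
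$i\ne j$ (Caputo case).} \\

{\bf Proof.}
Only the sufficiency of the last condition remains. Take
\be \label{triv} V=-\sum_k\I^{\alpha}_kF_k . \ee
The terms with $k\ne i$ are polynomials in $x_i$ of degree less than $m$,
and the term with $k=i$ is $x_i^{\alpha}$ times an entire function.
Hence $V-T_i=-\I^{\alpha}_iF_i$. $\Box$ \\

{\bf Example 1.}
Let $0<\alpha<1$. For either derivative, the oscillator
$dx/dt=y-y_0$, $dy/dt=x_0-x$ is a fractional gradient system near the
square $[1,b]^2$ if and only if $b<2$.

\section{Smooth Systems}

By Proposition 1 and the Weierstrass theorem, fractional gradients are
$C^{\infty}$-dense among the smooth fields on a box that satisfies
(\ref{box}). For an exact representation, however, analyticity cannot be
replaced by smoothness. \\

{\bf Proposition 3.}
{\it Let $F$ be a continuous field with compact support in an open set
$U\subset\Pi$. If (\ref{sys}) is a fractional gradient system of non-integer
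order on $U$, then $F=0$.} \\

{\bf Proof.}
The formal adjoints
\[ \bar\D_j\varphi(x)=\frac{(-1)^m}{\Gamma(m-\alpha)}\int_0^{\infty}
\partial_j^m\varphi(x+s{\bf e}_j)\,s^{m-\alpha-1}ds \]
commute with each other, and for $\varphi\in C_c^{\infty}(U)$ we have
\be \label{weak}
\int F_j\varphi\,dx=-\int_{\Pi}(V-T_j)\,\bar\D_j\varphi\,dx .
\ee
Let $K$ be the support of $F$ and $K_{\delta}$ its closed
$\delta$-neighbourhood. Choose $\delta$ with $K_{4\delta}\subset U$, and fix
$\psi\in C_c^{\infty}(U)$ equal to $1$ on $K_{3\delta}$. We use Ehrenpreis
cutoff functions \cite[Theorem 1.4.2]{Hor}: for each integer $L\ge1$ there is
a smooth $\chi_L$, supported in $K_{2\delta}$ and equal to $1$ on $K_{\delta}$,
with $|\partial^{\beta}\chi_L|\le(CL)^{|\beta|}$ for $|\beta|\le L+m$.
Here and below, constants do not depend on $L$ or on the large parameter $\tau$.

Fix $\xi\in\R^n$ with $\xi_1>0>\xi_2$, and put
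$\varphi=\chi_Le^{-\ii\tau\xi\cdot x}$. If $\chi_L$ equals a constant
$\kappa\in\{0,1\}$ on the ball of radius $\delta$ about $x$, then for $j=1,2$
\begin{align}
e^{\ii\tau\xi\cdot x}\,\bar\D_j\varphi(x)={}&\kappa(\ii\tau\xi_j)^{\alpha}
\nonumber \\
&+\frac{1}{\Gamma(-\alpha)}\int_{\delta}^{\infty}
\bigl(\chi_L(x+s{\bf e}_j)-\kappa\bigr)\,
\frac{e^{-\ii\tau\xi_js}}{s^{1+\alpha}}\,ds . \label{tail}
\end{align}
For $s\ge\delta$ and $l\le L$, the $l$-th derivative of $s^{-1-\alpha}$ is
bounded by $(CL)^ls^{-1-\alpha}$. Integrate by parts $L$ times; there are no
boundary terms. We find that the integral in (\ref{tail}) and its
$x$-derivatives of order at most $m$ are bounded by $C_1L^m(C_1L/\tau)^L$.
For $C_1$ large, the same bound, up to a factor $\tau^m$, holds for the
integrals $\int x_j^{l-\alpha}\varphi\,dx_j$ with $0\le l<m$, $j=1,2$, and for
their derivatives of order at most $m$. Take
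$L=\lfloor\tau/(eC_1)\rfloor$. Then all these quantities are
$O(e^{-\gamma\tau})$ for some $\gamma>0$. We write $\simeq$ for equality up
to such exponentially small terms.

Apply (\ref{weak}) with $j=1$ to the test function $\psi\bar\D_2\varphi$.
By (\ref{tail}) with $\kappa=1$, the left side is
$\simeq(\ii\tau\xi_2)^{\alpha}\hat F_1(\tau\xi)$, where
$\hat F_1(\xi)=\int F_1e^{-\ii\xi\cdot x}dx$. By (\ref{tail}) with
$\kappa=0$, the function $(1-\psi)\bar\D_2\varphi$ is exponentially small in
$C^m$. In $\Pi$ it vanishes outside a fixed bounded set. So we may omit
$\psi$ on the right side. The contribution of $T_1$ is also exponentially
small, because
\[ \int_0^{\infty}x_1^l\,\bar\D_1\bar\D_2\varphi\,dx_1=
\frac{l!}{\Gamma(l+1-\alpha)}\,\bar\D_2
\int_0^{\infty}x_1^{l-\alpha}\varphi\,dx_1 . \]
The same argument applies with the indices interchanged. Therefore
\[ (\ii\tau\xi_2)^{\alpha}\hat F_1(\tau\xi)\simeq
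-\int_{\Pi}V\,\bar\D_1\bar\D_2\varphi\,dx\simeq
(\ii\tau\xi_1)^{\alpha}\hat F_2(\tau\xi) . \]

Thus the function
$E(\tau)=(\ii\xi_2)^{\alpha}\hat F_1(\tau\xi)-(\ii\xi_1)^{\alpha}\hat F_2(\tau\xi)$
decays exponentially as $\tau\to+\infty$. It is entire of exponential type
and bounded on $\R$. A nonzero function of this kind satisfies
$\int|\log|E||(1+\tau^2)^{-1}d\tau<\infty$ \cite[Chapter III]{Koosis}.
Hence $E=0$. Since $F$ is real, $E(1)=0$ and $\overline{E(-1)}=0$ are two
linear equations for $\hat F_1(\xi)$ and $\hat F_2(\xi)$. They are
independent, because
$(\ii\xi_1)^{\alpha}/(\ii\xi_2)^{\alpha}=e^{\ii\pi\alpha}|\xi_1/\xi_2|^{\alpha}$
is not real. So the entire functions $\hat F_1,\hat F_2$ vanish on an open
subset of $\R^n$, and $F_1=F_2=0$. The other components are treated in the
same way. $\Box$ \\

A smooth sum of nonzero fields supported in disjoint balls that shrink to
$p$ is therefore not a fractional gradient near $p$. Changes of coordinates
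and of time do not help. A topological equivalence preserves the set of
equilibria, so a nonzero field with compact support in an open ball is not
even topologically equivalent to a fractional gradient system of the same
dimension. One additional dimension removes this obstruction.
(For universality in this sense for Newtonian potential systems,
see \cite{Tao}.) \\

{\bf Proposition 4.}
{\it Let $\alpha>0$ be non-integer, $F$ a smooth field on $\R^n$, and
$K\subset\R^n$ compact. There are an isometry $\Phi$ of $\R^n$ onto a
hyperplane $\Sigma=\{s=0\}$ in $\R^{n+1}$, where $s=x_1+\dots+x_{n+1}-s_0$,
and $V\in C_c^{\infty}((0,\infty)^{n+1})$ with the following property.
Near $\Phi(K)$, the system $dx_i/dt=-\D^{\alpha}_iV$ satisfies
$ds/dt=-s+O(s^2)$, and its field equals $\Phi_*F$ on $\Sigma$.} \\

{\bf Proof.}
Choose $s_0$ and $\Phi$ so that $\Phi(K)\subset(a,b)^{n+1}$ with $a>0$.
Let $\pi$ be the orthogonal projection onto $\Sigma$, and put
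$G(x)=(\Phi_*F)(\pi x)-(x-\pi x)$. Then $\sum_iG_i=-s$. It is enough to
find $V$ with $-\D^{\alpha}_iV=G_i+O(s^2)$ near $\Phi(K)$.

Take a nonzero $g\ge0$ in $C_c^{\infty}(0,a)$, and put $g_0=g'$ and
$g_1=tg'-\alpha g$. For $x>a$, integration by parts gives
$\D^{\alpha}g_0(x)=u(x)$ and $\D^{\alpha}g_1(x)=xu(x)$, where
\[ u(x)=\frac{1}{\Gamma(-\alpha-1)}\int_0^ag(t)(x-t)^{-2-\alpha}dt\ne0 . \]
Multiply $G_i/u(x_i)$ by a cutoff function that is supported in the cube and
equals $1$ near $\Phi(K)$. Each line parallel to the $i$-th axis meets
$\Sigma$ once. Taylor's formula along these lines shows that the product
equals $A_i(x')+B_i(x')x_i+O(s^2)$ with $A_i,B_i\in C_c^{\infty}((a,b)^n)$. Put
\[ V=-\sum_i\bigl(A_i(x')g_0(x_i)+B_i(x')g_1(x_i)\bigr) . \]
The $j$-th term vanishes for $x_j>a$. So only the $i$-th term contributes
to $\D^{\alpha}_iV$ in the cube, and there
$-\D^{\alpha}_iV=(A_i+B_ix_i)u(x_i)$. $\Box$ \\

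{\bf Example 2.}
Let $0<\alpha<1$ and $V_0=\frac12s^2+\frac12(1-\alpha)|x|^2$.
Caputo gradients of quadratic functions are explicit and are used in
optimization \cite{SDK}. Here the $i$-th Caputo derivative of $V_0$ is
$x_i^{1-\alpha}s/\Gamma(2-\alpha)$. Adding $\lambda V_0$, $\lambda>0$, to the
potential of Proposition 4 does not change the field on $\Sigma$, and it
strengthens the attraction to $\Sigma$. For large $\lambda$ the sum is
strongly convex. Thus every smooth system, restricted to a compact set,
occurs on an attracting hyperplane of a Caputo gradient system with a
strongly convex potential.

\section{Lorenz System of Arbitrary Order}

The Lorenz equations \cite{Lorenz} are
\[ \frac{dx}{dt}=\sigma(y-x), \qquad \frac{dy}{dt}=(r-z)x-y, \qquad
\frac{dz}{dt}=xy-\beta z . \]
Let $\sigma=10$, $\beta=8/3$ and $0<r\le28$. This range includes the value
$r=470/19$ used in \cite{Tar1}. The standard function
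$\Lambda=x^2+y^2+(z-\sigma-r)^2$ satisfies
\[ \frac12\frac{d\Lambda}{dt}=-\sigma x^2-y^2-\beta z(z-\sigma-r)
\le-\Lambda+\frac{\beta^2(\sigma+r)^2}{4(\beta-1)}\le-\Lambda+1541 . \]
So every trajectory enters the ball $\Lambda<40^2$ and stays there.
Put
\[ x_1=x+121, \qquad x_2=y+121, \qquad x_3=z-\sigma-r+121 . \]
This translation only fixes the initial points of the derivatives.
The ball now lies in the cube $Q=[81,161]^3$. \\

{\bf Proposition 5.}
{\it Let $\alpha$ be any positive number. For both the Riemann-Liouville
and the Caputo derivative, the Lorenz system is a fractional gradient system
of order $\alpha$ near $Q$ if and only if $\alpha\ne1$.} \\

{\bf Proof.}
For non-integer $\alpha$ we apply Proposition 1, since $161<2\cdot81$.
For integer $\alpha$ both derivatives mean $\partial_i^{\alpha}$.
Each component of the field is affine in each variable separately,
so (\ref{triv}) is a potential for integer $\alpha\ge2$. The potential of
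\cite{Tar1} for $\alpha=2$ is of this form. For $\alpha=1$, the
expression $\partial F_y/\partial z-\partial F_z/\partial y=-2x$ does not
vanish on any open set. $\Box$ \\

The restriction to a bounded region is necessary. By Proposition 2, no
potential works on the whole orthant for a Riemann-Liouville derivative of
non-integer order, or for a Caputo derivative of order less than $1$.
The same proof shows that the R\"ossler system \cite{Rossler}, after a
suitable translation, is a fractional gradient system on any given bounded
open region exactly for the orders $\alpha\ne1$.

\section{Conclusion}

For non-integer order, the existence of a fractional potential places no
local restriction on an analytic system away from the initial points.
For polynomial systems on a cube, everything depends on the ratio $b/a$,
and the critical value is $2$ for all non-integer orders and all dimensions
$n\ge2$. Smooth systems are not all fractional gradient systems, but on
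compact sets they all occur in one more dimension. Consequently, a
qualitative theory of fractional gradient systems must use further
information about the potential. Example 2 shows that convexity is not enough.

Some questions remain open. The potential in Proposition 1 comes from an
existence theorem. Is there a closed formula for it in the case of the Lorenz
system? Which compact sets other than boxes carry potentials for all
polynomial fields? Is every real-analytic field on a closed ball conjugate
to a fractional gradient field of the same dimension?

\end{document}
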